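\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kR}{\mathcal{R}}

\title{The direct sum of $q$-matroids as a largest extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ceria and Jurrius defined the direct sum of two $q$-matroids. They proved that it is a $q$-matroid, that it has the expected ranks and minors, and that it commutes with duality. We give a short proof of these results from one observation: the rank function of the direct sum is the largest function that has the expected values on the spaces $A_1\oplus A_2$ and grows by $0$ or $1$ with each dimension. No results on matroid union, or on the $q$-matroid induced by a submodular function, are needed.
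\end{abstract}

\section{Introduction}

A $q$-matroid is a rank function on the subspaces of a finite dimensional vector space, subject to the analogues of the rank axioms for matroids. The notion goes back to Crapo \cite{Crapo}, and has been studied widely since Jurrius and Pellikaan \cite{JP} connected it to rank metric codes.

The direct sum of two classical matroids is defined by cutting a set into two parts and adding their ranks. For $q$-matroids $M_1=(E_1,r_1)$ and $M_2=(E_2,r_2)$ this recipe only reaches the \emph{split} subspaces $A_1\oplus A_2$ of $E_1\oplus E_2$, where $A_i\subseteq E_i$. Ceria and Jurrius \cite{CJ} showed that the rank axioms do not determine the remaining ranks. They specified these ranks by a minimum formula that comes from matroid union, and proved the following about the result $M_1\oplus M_2$ \cite[Theorems 29, 41, 47, 50 and Corollary 48]{CJ}.
\begin{itemize}
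\item The rank of a split space $A_1\oplus A_2$ is $r_1(A_1)+r_2(A_2)$.
\item The direct sum is a $q$-matroid. Restricting to $E_i$, or contracting the other summand, gives back $M_i$.
\item The direct sum commutes with duality: $(M_1\oplus M_2)^*=M_1^*\oplus M_2^*$.
\end{itemize}

Their proof of the last statement goes through bases and an induction on the dimension. The shortest treatment we know of is that of Gluesing-Luerssen and Jany, who work over finite fields and take duals with respect to bilinear forms. They pull back $r_1$ and $r_2$ along the projections, show that this gives rank functions, and apply the construction of a $q$-matroid from a submodular function \cite[Theorems 5.1 and 5.2]{GJco}. For duality they derive a second minimum formula, over split spaces, and use it to compute the dual rank function \cite[Equation (5.5) and Theorem 5.10]{GJdec}. In both treatments the rank axioms, additivity and duality each rest on their own calculation with a minimum.

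Our proof handles the minimum only once. In Lemma \ref{comparison} we show that it is the largest \emph{unit-increasing} function that is at most $r_1(A_1)+r_2(A_2)$ on the split spaces. Additivity follows by exhibiting one such function (Theorem \ref{additive}). Submodularity holds for two split spaces, and the lemma extends it to all spaces, one argument at a time (Theorem \ref{axioms}). Duality follows because an order-preserving bijection sends a largest element to a largest element (Theorem \ref{dual}). As in \cite{CJ}, the field is arbitrary and duals are taken with respect to any inclusion-reversing involution that exchanges $E_1$ and $E_2$.

The closest earlier result is the coproduct theorem \cite[Theorem 5.5]{GJco}, which implies that the direct sum has the largest rank function among the $q$-matroids that restrict to $M_1$ and $M_2$. What we add is that maximality on a wider class of functions, which need not be submodular, can be proved first and then yields everything else. Reading a minimum formula as a largest extension is familiar from McShane's extension of Lipschitz functions \cite{McShane}. That duality preserves the weak order in a fixed rank is well known for matroids \cite[Section 7.3]{Oxley}.

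Section \ref{prelim} contains the definitions and Section \ref{sum} the proof. Section \ref{iso}, on which the proof does not depend, discusses what happens when the summands are replaced by isomorphic ones. There one statement of \cite{CJ} turns out to need an extra hypothesis.

\section{Preliminaries}\label{prelim}

Let $E$ be a finite dimensional vector space over a field $\FF$, and let $\kL(E)$ be its lattice of subspaces. Functions on $\kL(E)$ are compared pointwise. A function $s$ is \textbf{increasing} if $A\subseteq B$ implies $s(A)\leq s(B)$.

\begin{Definition}
A \textbf{$q$-matroid} is a pair $M=(E,r)$, where the \textbf{rank function} $r:\kL(E)\to\mathbb{Z}$ satisfies, for all $A,B\in\kL(E)$:
\begin{itemize}
\item[(R1)] $0\leq r(A)\leq\dim A$;
\item[(R2)] $r(A)\leq r(B)$ whenever $A\subseteq B$;
\item[(R3)] $r(A\cap B)+r(A+B)\leq r(A)+r(B)$.
\end{itemize}
\end{Definition}

The \textbf{restriction} $M|_X$ is obtained by restricting $r$ to $\kL(X)$. The \textbf{contraction} $M/X$ has ground space $E/X$ and gives $A/X$ the rank $r(A)-r(X)$. An \textbf{isomorphism} of $q$-matroids is a rank-preserving isomorphism of their subspace lattices.

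We will work with the following weakening of the rank axioms.

\begin{Definition}
A function $s:\kL(E)\to\mathbb{Z}$ is \textbf{unit-increasing} if both $s$ and $\dim-s$ are increasing.
\end{Definition}

In other words, $s$ goes up by $0$ or $1$ along every cover of the lattice. The next lemma is standard.

\begin{Lemma}\label{rank}
The rank functions on $\kL(E)$ are exactly the unit-increasing functions that vanish at $0$ and satisfy (R3).
\end{Lemma}
\begin{proof}
If $r$ and $\dim-r$ are increasing and vanish at $0$, then (R1) and (R2) hold. Conversely, let $r$ be a rank function and $A\subseteq B$. Writing $B=A\oplus C$, we get $r(B)\leq r(A)+r(C)\leq r(A)+\dim B-\dim A$.
\end{proof}

Let $\perp$ be an inclusion-reversing involution of $\kL(E)$. Such a map exchanges sums and intersections, and satisfies $\dim A^\perp=\dim E-\dim A$.

\begin{Definition}
The \textbf{dual} of $M=(E,r)$ is $M^*=(E,r^*)$, where
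\[ r^*(A)=\dim A-r(E)+r(A^\perp). \]
\end{Definition}

We recall why $M^*$ is a $q$-matroid \cite{JP}. Up to additive constants, $r^*(A)$ and $(\dim-r^*)(A)$ are $-(\dim-r)(A^\perp)$ and $-r(A^\perp)$, so $r^*$ is unit-increasing. It vanishes at $0$, and (R3) for $r^*$ at $A,B$ is (R3) for $r$ at $A^\perp,B^\perp$. Substitution gives $r^{**}=r$.

\section{The direct sum}\label{sum}

Throughout this section $M_1=(E_1,r_1)$ and $M_2=(E_2,r_2)$ are $q$-matroids, $E=E_1\oplus E_2$, and $\pi_i:E\to E_i$ are the projections. A subspace of $E$ is \textbf{split} if it has the form $A_1\oplus A_2$ with $A_i\subseteq E_i$.

\subsection{Definition and maximality}

\begin{Definition}\label{defsum}
For $X\in\kL(E)$ let $f(X)=r_1(\pi_1X)+r_2(\pi_2X)$. The \textbf{direct sum} $M_1\oplus M_2$ is the pair $(E,r)$, where
\[ r(A)=\min_{X\subseteq A}\{f(X)+\dim A-\dim X\}. \]
\end{Definition}

\begin{Remark}
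This is \cite[Definition 42]{CJ}, written with projections as in \cite{GJco}. Indeed, adding a loop $\ell$ in the sense of \cite{CJ} gives each space the rank of its projection along $\ell$. Adding loops that span $E_2$ to $M_1$ therefore gives the function $X\mapsto r_1(\pi_1X)$, and likewise for $M_2$. The minimum above is the definition of the matroid union of these two functions.
\end{Remark}

Note that $f$ is increasing and that $f(A_1\oplus A_2)=r_1(A_1)+r_2(A_2)$. The next lemma contains all that we need to know about $r$.

\begin{Lemma}[Maximality]\label{comparison}
The function $r$ is the largest unit-increasing function on $\kL(E)$ that is at most $f$ on the split spaces.
\end{Lemma}
\begin{proof}
Taking $X=A$ shows that $r\leq f$. The function
\[ (\dim-r)(A)=\max_{X\subseteq A}\{\dim X-f(X)\} \]
is increasing. To see that $r$ is increasing, let $A\subseteq B$ and let $X\subseteq B$ attain the minimum for $r(B)$. Then $f(A\cap X)\leq f(X)$ and $A/(A\cap X)$ embeds in $B/X$, so the subspace $A\cap X$ shows that $r(A)\leq r(B)$.

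Now let $s$ be unit-increasing and at most $f$ on the split spaces. Every $X\subseteq A$ lies in the split space $\pi_1X\oplus\pi_2X$, where $f$ has the value $f(X)$. Hence
\[ s(A)-\dim A+\dim X\leq s(X)\leq s(\pi_1X\oplus\pi_2X)\leq f(X), \]
and so $s(A)\leq r(A)$.
\end{proof}

\subsection{Properties of the direct sum}

We begin with the ranks of the split spaces.

\begin{Theorem}\label{additive}
For all $A_1\subseteq E_1$ and $A_2\subseteq E_2$ we have $r(A_1\oplus A_2)=r_1(A_1)+r_2(A_2)$.
\end{Theorem}
\begin{proof}
The function $g(A)=r_1(A\cap E_1)+r_2(\pi_2A)$ is increasing and equals $f$ on the split spaces. By the rank--nullity theorem,
\[ (\dim-g)(A)=(\dim-r_1)(A\cap E_1)+(\dim-r_2)(\pi_2A), \]
which is increasing by Lemma \ref{rank}. So Lemma \ref{comparison} gives $f=g\leq r\leq f$ on the split spaces.
\end{proof}

Next we apply the lemma to the submodular inequality itself.

\begin{Theorem}\label{axioms}
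The direct sum $M_1\oplus M_2$ is a $q$-matroid.
\end{Theorem}
\begin{proof}
Since $r$ is unit-increasing and $r(0)=0$, only (R3) is left. Fix $B\in\kL(E)$ and put
\[ s(A)=r(A\cap B)+r(A+B)-r(B), \]
so that (R3) for the pair $(A,B)$ reads $s(A)\leq r(A)$. The function $s$ is increasing, and so is
\[ (\dim-s)(A)=(\dim-r)(A\cap B)+(\dim-r)(A+B)-(\dim-r)(B). \]
As $r=f$ on the split spaces, Lemma \ref{comparison} gives the following for every $B$.
\begin{itemize}
\item[($*$)] If (R3) holds for $(A,B)$ for all split $A$, then it holds for $(A,B)$ for all $A$.
\end{itemize}
Sums and intersections of split spaces are taken componentwise. Adding (R3) for $r_1$ and for $r_2$ thus gives (R3) for any two split spaces. By ($*$) it holds for arbitrary $A$ and split $B$. By symmetry it holds for split $A$ and arbitrary $B$. By ($*$) again it holds for all $A$ and $B$.
\end{proof}

\begin{Corollary}
Let $M=M_1\oplus M_2$. Then $M|_{E_1}=M_1\cong M/E_2$ and $M|_{E_2}=M_2\cong M/E_1$.
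\end{Corollary}
\begin{proof}
By Theorem \ref{additive} we have $r(A_1)=r_1(A_1)=r(A_1\oplus E_2)-r(E_2)$ for $A_1\subseteq E_1$, and $A_1\mapsto(A_1\oplus E_2)/E_2$ is an isomorphism from $\kL(E_1)$ to $\kL(E/E_2)$. The statement for $M_2$ is symmetric.
\end{proof}

For duality we use the setting of \cite[Definition 49]{CJ}. Let $\perp$ be an inclusion-reversing involution of $\kL(E)$ with $E_1^\perp=E_2$, and put $A_i^{\perp_i}=A_i^\perp\cap E_i$ for $A_i\subseteq E_i$. Applying $\perp$ to $A_1\oplus A_2=(A_1+E_2)\cap(E_1+A_2)$ gives
\begin{equation}\label{perp}
(A_1\oplus A_2)^\perp=A_1^{\perp_1}\oplus A_2^{\perp_2}.
\end{equation}
Using \eqref{perp} twice shows that the inclusion-reversing map $\perp_i$ is an involution of $\kL(E_i)$. The dual of $M_i$ is taken with respect to $\perp_i$.

\begin{Theorem}\label{dual}
We have $(M_1\oplus M_2)^*=M_1^*\oplus M_2^*$.
\end{Theorem}
\begin{proof}
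Let $\kR$ be the set of rank functions on $\kL(E)$ that take the value $r_1(A_1)+r_2(A_2)$ on every split space $A_1\oplus A_2$. Define $\kR'$ in the same way from $r_1^*$ and $r_2^*$. The rank function of $M_1\oplus M_2$ belongs to $\kR$ by Theorems \ref{additive} and \ref{axioms}, and is its largest element by Lemma \ref{comparison}. Likewise, the rank function of $M_1^*\oplus M_2^*$ is the largest element of $\kR'$.

For $s\in\kR$, equation \eqref{perp} gives
\[ s^*(A_1\oplus A_2)=\sum_{i=1}^2\bigl(\dim A_i-r_i(E_i)+r_i(A_i^{\perp_i})\bigr)=r_1^*(A_1)+r_2^*(A_2). \]
So the involution $s\mapsto s^*$ maps $\kR$ into $\kR'$, and in the same way $\kR'$ into $\kR$. It is therefore a bijection from $\kR$ to $\kR'$. It preserves the order, because all members of $\kR$ have the same value at $E$. Hence it sends the largest element of $\kR$ to the largest element of $\kR'$.
\end{proof}

This completes the proof of the three statements in the introduction. Maximality also shortens calculations, as we illustrate on \cite[Example 51]{CJ}.

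\begin{Example}\label{uniform}
Let $E_1=\langle e_1,e_2\rangle$ and $E_2=\langle e_3,e_4\rangle$ in $\FF^4$. Let $M_1$ and $M_2$ be copies of $U_{1,2}$, in which every nonzero space has rank $1$. Put $s(E_1)=s(E_2)=1$, and $s(A)=\min\{2,\dim A\}$ for all other $A$. Then $s$ is unit-increasing and equals $f$ on the split spaces, so $s\leq r$. On the other hand $r(E)=2$ and $r(E_i)=1$, so $r\leq s$. Thus $s$ is the rank function of $U_{1,2}\oplus U_{1,2}$.
\end{Example}

\begin{Remark}
It matters that Lemma \ref{comparison} is not restricted to rank functions. The function $g$ in the proof of Theorem \ref{additive}, which also occurs as part of the rank formula for the free product \cite{ABF}, can fail (R3). In Example \ref{uniform} it has the value $1$ on $E_2$, on $\langle e_3,e_1+e_4\rangle$ and on their intersection, and the value $2$ on their sum.
\end{Remark}

\section{Isomorphic summands}\label{iso}

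We end by considering how the direct sum depends on the coordinates of the summands.

\begin{Proposition}
Let $M_i$ and $N_i$ be $q$-matroids on $E_i$ for $i=1,2$. If an automorphism $\psi$ of $\kL(E_1\oplus E_2)$ restricts to isomorphisms $M_1\to N_1$ and $M_2\to N_2$, then it is an isomorphism $M_1\oplus M_2\to N_1\oplus N_2$.
\end{Proposition}
\begin{proof}
The map $\psi$ preserves inclusion and dimension, and permutes the split spaces while respecting their prescribed ranks. Now apply Lemma \ref{comparison}.
\end{proof}

Such a $\psi$ exists when the two isomorphisms $M_i\to N_i$ come from linear maps, or from semilinear maps with the same field automorphism. In \cite[Theorem 43]{CJ} the direct sums are stated to be isomorphic for any two lattice isomorphisms, and the proof starts by extending these to a common $\psi$. The next example shows that the existence of $\psi$ cannot be dropped as a hypothesis. We use the fundamental theorem of projective geometry \cite[Section II.10]{Artin}: in dimension at least $3$, every automorphism of the subspace lattice is induced by a semilinear bijection.

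\begin{Example}
Let $\FF=\FF_{16}$, with primitive element $\alpha$ satisfying $\alpha^4=\alpha+1$. The planes $P_t=\{(x,tx):x\in\FF^2\}$, for $t\in\FF$, and $P_\infty=0\times\FF^2$ are pairwise complementary in $\FF^4$. For $\lambda\in\FF\setminus\{0,1\}$, call $P_0,P_\infty,P_1,P_\lambda$ special. Give them rank $1$, and give every other space $A$ rank $\min\{2,\dim A\}$. This defines a $q$-matroid $N_\lambda$ (compare \cite[Section 3.2]{CJ}). Indeed, if $A$ and $B$ are incomparable, then $2+\min\{2,\dim(A\cap B)\}$ lies between the two sides of (R3). Squaring all coordinates shows that $N_\alpha\cong N_{\alpha^2}$. We claim that nevertheless
\[ N_\alpha\oplus N_\alpha\not\cong N_\alpha\oplus N_{\alpha^2}. \]

In either sum a nonzero space $X$ has $f(X)\geq1$, and $f(X)\geq2$ unless $X$ lies in a summand. So by Definition \ref{defsum} the planes of rank $1$ are the eight special planes. Four of these span a $4$-dimensional space only if they belong to the same summand. An isomorphism would thus map one special quadruple of $N_\alpha$ to that of $N_\alpha$, and the other to that of $N_{\alpha^2}$. It would be induced by a semilinear map, with field automorphism $\tau$, say.

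Order a special quadruple as $Q_1,\ldots,Q_4$. Then $Q_3$ and $Q_4$ are the graphs of linear isomorphisms $h_3,h_4:Q_1\to Q_2$, and $h_3^{-1}h_4$ is a scalar: the cross-ratio of the four parameters. The semilinear map replaces this scalar by its image under $\tau$. Over all orderings, the scalars for $N_\lambda$ form the set
\[ \Lambda(\lambda)=\{\lambda^{\pm1},\ (1+\lambda)^{\pm1},\ (1+\lambda^{-1})^{\pm1}\}. \]
We would get $\Lambda(\alpha)=\tau(\Lambda(\alpha))=\Lambda(\alpha^2)$. This is impossible, because $\Lambda(\alpha)=\{\alpha^{\pm1},\alpha^{\pm4},\alpha^{\pm3}\}$ does not contain $\alpha^2$.
\end{Example}

\end{document}
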